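# A short proof that stably finite crossed products of AF algebras by free groups are MF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rainone gave six equivalent conditions for the reduced crossed product of a unital AF algebra by a free group to be MF. We prove the full theorem from textbook facts. The K-theoretic part consists of a separating hyperplane and a comparison of ranks. Earlier proofs also quote the Haagerup–Thorbjørnsen theorem. We instead prove the matrix approximation that is needed, using one Cauchy–Schwarz estimate and the Wold decomposition.

## 1. Introduction

### The theorem

Tensor products of C\*-algebras are minimal, and AF algebras are separable. For a sequence of positive integers $(d_n)$ put
$$Q(d_n)=\prod_n M_{d_n}\Big/\bigoplus_n M_{d_n}.$$
The class $[b_n]$ of a bounded sequence has norm $\limsup\|b_n\|$. A separable C\*-algebra is *MF* if it embeds in some $Q(d_n)$.

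Let $\Gamma=\mathbb F_r$ be the free group on $g_1,g_2,\dots$, where $1\le r\le\infty$. Let $\alpha$ be an action of $\Gamma$ on a unital C\*-algebra $A$, and let $\hat\alpha$ be the induced action on $K_0(A)$. Write $H_\sigma$ for the subgroup generated by the elements $x-\hat\alpha_{g_j}(x)$, $x\in K_0(A)$. The following definitions are those of [Ra].

The action is *MF* if, for every $\varepsilon>0$ and all finite sets $\Omega\subset A$ and $F\subset\Gamma$, there are a unital \*-linear map $\varphi:A\to M_d$ and a map $v:\Gamma\to U(d)$ such that
$$\|\varphi(ab)-\varphi(a)\varphi(b)\|,\quad \big|\|\varphi(a)\|-\|a\|\big|,\quad \|\varphi(\alpha_g(a))-v_g\varphi(a)v_g^*\|,\quad \|v_{gh}-v_gv_h\|$$
are less than $\varepsilon$ for all $a,b\in\Omega$ and $g,h\in F$. It is *quasidiagonal* if $\varphi$ can also be chosen completely positive.

The action is *$K_0$-QD* if, for all finite sets $S\subset K_0(A)^+$ and $F\subset\Gamma$, there are a subgroup $H\le K_0(A)$ and a homomorphism $\beta:H\to\mathbb Z$ such that:

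- $H$ contains $[1]_0$, $S$, and $\hat\alpha_g(S)$ for $g\in F$;
- $\beta(x)>0$ for every nonzero $x\in S\cup\{[1]_0\}$;
- $\beta(\hat\alpha_g(x))=\beta(x)$ for $x\in S$ and $g\in F$.

**Theorem** (Rainone [Ra]). *For an action $\alpha$ of $\Gamma=\mathbb F_r$ on a unital AF algebra $A$, the following are equivalent.*

1. *$\alpha$ is MF.*
2. *$\alpha$ is quasidiagonal.*
3. *$\alpha$ is $K_0$-QD.*
4. *$H_\sigma\cap K_0(A)^+=\{0\}$.*
5. *$A\rtimes_\lambda\Gamma$ is MF.*
6. *$A\rtimes_\lambda\Gamma$ is stably finite.*

In [Ra] the rank $r$ is finite. Allowing $r=\infty$ costs nothing here.

### Previous proofs

The theorem builds on work of Pimsner [Pi] and Brown [Br] for $\mathbb Z$, and of Kerr and Nowak [KN] for commutative $A$. Rainone's is the most direct proof I know. Rainone and Schafhauser [RS] extended the equivalence of (4), (5) and (6) to ASH algebras of real rank zero, using classification theory. Schafhauser [Sc1, Sc2] treated further classes of coefficient algebras.

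All these results for nonabelian free groups rely on the theorem of Haagerup and Thorbjørnsen [HT] that $C^*_\lambda(\mathbb F_r)$ is MF. That theorem is the case $A=\mathbb C$ of the one above, and it is the deepest ingredient.

The proof in [HT] uses linearization and resolvent estimates. Later proofs use Gaussian interpolation [BBvH] or the polynomial method [CGTvH, CGvH]. The survey [KE] reports another recent proof that $C^*_\lambda(\mathbb F_2)$ is MF. I have not seen that argument and make no comparison with it.

### What is new

The contribution is the proof. We prove the single cycle
$$(5)\Rightarrow(6)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(5).$$

| Step | In [Ra] | Here |
|---|---|---|
| (6)⇒(4) | Pimsner–Voiculescu sequence | Inner automorphisms fix $K_0$ |
| (4)⇒(3) | Spielberg's lemma and the Effros–Handelman–Shen theorem | A separating hyperplane |
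| (3)⇒(2) | Finite-dimensional existence and uniqueness | The same idea, as a rank count |
| (1)⇒(2)⇒(3)⇒(4) and (5)⇒(1) | Separate proofs, using Choi–Effros lifting and perturbation of completely positive maps | Not needed |
| Passage to (5) | An adaptation of a theorem of [KN] | Fell absorption and finite quotients |
| Matrix models for $\Gamma$ | Quoted from [HT] | Proved in Section 3 |

The last row is the following statement.

**Proposition A.** *Let $B\subset Q(d_n)$ be a separable C\*-subalgebra containing the unit. There are unitary representations $U_n:\Gamma\to U(N_n)$ and a \*-homomorphism*
$$\Psi:B\otimes C^*_\lambda(\Gamma)\to Q(d_nN_n),\qquad \Psi([b_n]\otimes\lambda_g)=[b_n\otimes U_n(g)].$$

Proposition A is a known consequence of the strong convergence theorem of [HT] and exactness of $C^*_\lambda(\Gamma)$. For a reader who grants those results, Section 2 is the whole proof. Section 3 proves the proposition without either of them. It uses no linearization, resolvents, concentration of measure or expansions in $1/N$.

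Section 3 combines two recent ideas.

- Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW] bound norms of Gaussian matrix series by splitting them into creation and annihilation parts and restricting to polynomials of low degree. Lemma 4 is a computation of this kind.
- Shlyakhtenko [Sh] proves strong convergence for matrices with $q$-Gaussian entries, $-1<q<1$, by showing that their creation parts asymptotically satisfy the Cuntz–Toeplitz relations. See [GKE] for related uses of Toeplitz algebras.

For ordinary Gaussians the creation operators are unbounded. We use the fact that the Cuntz–Toeplitz relations still hold asymptotically in degrees $o(N)$, which is all that the moment method needs. This treats all polynomials, with coefficients in $B$, at once. I do not know an earlier source for this combination.

Besides elementary operator theory and $K_0$, we use Arveson's extension theorem, residual finiteness of free groups, the Borel–Cantelli lemma, and two basic facts about reduced crossed products [BO, §4.1]. Here $u_g$ denotes the canonical unitaries.

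- **Fell absorption.** If $(\pi,v)$ is a covariant representation of $(A,\Gamma,\alpha)$ in a unital C\*-algebra $B$, then $au_g\mapsto\pi(a)v_g\otimes\lambda_g$ extends to a \*-homomorphism $A\rtimes_\lambda\Gamma\to B\otimes C^*_\lambda(\Gamma)$.
- **Faithfulness.** The conditional expectation $E:A\rtimes_\lambda\Gamma\to A$ given by $E(\sum a_gu_g)=a_e$ is faithful.

## 2. Proof of the theorem from Proposition A

Write $A=\overline{\bigcup A_n}$, where $1\in A_1\subset A_2\subset\cdots$ are finite-dimensional.

In a unital stably finite algebra, such as $A$, a nonzero matrix projection $q$ has nonzero $K_0$-class. Indeed, $[q]_0=0$ means that $q\oplus1_k$ is equivalent to $0\oplus 1_k$ for some $k$, and finiteness then forces $q=0$.

We also need a standard perturbation fact, which goes back to Glimm and Bratteli.

**Lemma 1.** *Let $1\in C\subset A$ be a finite-dimensional C\*-subalgebra. For large $m$ there are unital \*-homomorphisms $C\to A_m$ which converge in norm to the inclusion as $m\to\infty$.*

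*Proof.* Let $(e^k_{ab})$ be matrix units for $C$. Approximate $\sum t_{ka}e^k_{aa}$, where the $t_{ka}$ are distinct reals, by self-adjoint elements of $A_m$. Functional calculus gives projections $q^k_a\in A_m$ with sum $1$ that converge to the $e^k_{aa}$.

Choose $y^k_a\in q^k_aA_mq^k_1$ converging to $e^k_{a1}$. For large $m$, the polar part $w^k_a$ of $y^k_a$ has initial projection $q^k_1$ and final projection $q^k_a$, and $w^k_a\to e^k_{a1}$. Send $e^k_{ab}$ to $w^k_a(w^k_b)^*$. ∎

### (5)⇒(6)

Square matrices satisfy $\|1-x^*x\|=\|1-xx^*\|$. Hence $M_k(Q(d_n))=Q(kd_n)$ is finite for every $k$, and finiteness passes to subalgebras.

### (6)⇒(4)

Let $\iota:A\to A\rtimes_\lambda\Gamma$ be the inclusion. Since $\iota\circ\alpha_g=\operatorname{Ad}u_g\circ\iota$, the map $K_0(\iota)$ vanishes on $H_\sigma$. If $[q]_0\in H_\sigma$, then $[\iota(q)]_0=0$, so $q=0$.

### (4)⇒(3)

The quotient map $K_0(A)\to K_0(A)/H_\sigma$ is invariant under the generators, hence under $\Gamma$. Thus $x-\hat\alpha_g(x)\in H_\sigma$ for all $x$ and $g$.

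Given $S$ and $F$, let $H$ be generated by $[1]_0$, $S$ and the sets $\hat\alpha_g(S)$, $g\in F$. The quotient of $H/(H\cap H_\sigma)$ by its torsion subgroup is some $\mathbb Z^l$. Let $\kappa:H\to\mathbb Z^l$ be the quotient map, and let $x_1,\dots,x_k$ be the nonzero elements of $S\cup\{[1]_0\}$.

We claim that $0$ is not in the convex hull of the $\kappa(x_i)$ in $\mathbb R^l$. Suppose it is. A rational linear system with a nonnegative real solution has a nonnegative rational solution. Clearing denominators and torsion therefore gives integers $m_i\ge0$, not all zero, with $\sum m_ix_i\in H_\sigma$. This sum is the class of a nonzero projection, contradicting (4).

So there is $c\in\mathbb R^l$ with $\langle c,\kappa(x_i)\rangle>0$ for all $i$. After perturbing and rescaling, we may take $c\in\mathbb Z^l$. Put $\beta(x)=\langle c,\kappa(x)\rangle$. This is positive on the $x_i$ and vanishes on $H\cap H_\sigma$, as required.

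### (3)⇒(2)

Fix $n$, and let $j$ range over $1,\dots,\min(n,r)$. Apply Lemma 1 to the algebras $\alpha_{g_j}(A_n)$. We get $m\ge n$ and unital \*-homomorphisms $\theta_j:A_n\to A_m$ with
$$\|\theta_j-\alpha_{g_j}|_{A_n}\|<1/n.$$
In particular, $[\theta_j(q)]_0=\hat\alpha_{g_j}([q]_0)$ for projections $q\in A_n$.

Apply (3) to these generators and the finite set of classes of minimal projections of $A_n$ and of $A_m$. Let $\pi:A_m\to M_{d_n}$ be the unital representation in which each simple summand has multiplicity $\beta([q]_0)$, where $q$ is a minimal projection of that summand. These multiplicities are positive, so $\pi$ is faithful. By additivity, $\operatorname{rank}\pi(q)=\beta([q]_0)$ for every projection $q\in A_m$.

For a minimal projection $q\in A_n$ we now have
$$\operatorname{rank}\pi(\theta_j(q))=\beta(\hat\alpha_{g_j}([q]_0))=\beta([q]_0)=\operatorname{rank}\pi(q).$$
Thus $\pi\circ\theta_j=\operatorname{Ad}w_j\circ\pi|_{A_n}$ for some $w_j\in U(d_n)$. Define a representation $v_n$ of $\Gamma$ by sending $g_j$ to $w_j$ and any remaining generators to $1$. Extend $\pi$ to a unital completely positive map $\varphi_n:A\to M_{d_n}$.

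The map $\varphi_n$ is multiplicative and isometric on $A_n$, and
$$\|\varphi_n(\alpha_{g_j}(a))-v_n(g_j)\varphi_n(a)v_n(g_j)^*\|\le\|a\|/n\qquad(a\in A_n).$$
The $\varphi_n$ are contractions. By density they are therefore asymptotically multiplicative, isometric and $g_j$-equivariant on all of $A$. The elements $g$ for which asymptotic equivariance holds on all of $A$ form a subgroup, which must be $\Gamma$. This proves (2).

The implication (2)⇒(1) holds by definition.

### (1)⇒(5)

Let $A_0\subset A$ be a countable, dense, $\Gamma$-invariant unital \*-subalgebra over $\mathbb Q+\mathrm i\mathbb Q$. Apply (1) with $\varepsilon=1/n$ and finite sets increasing to $A_0$ and $\Gamma$. Call the resulting maps $\varphi_n$ and $v_n$.

Choose decreasing finite-index subgroups $\Lambda_n\le\Gamma$ with trivial intersection. Let $\rho_n$ be the permutation representation on $\ell^2(\Gamma/\Lambda_n)$. In the appropriate algebra $Q(d_n)$, put
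$$\pi(a)=[\varphi_n(a)\otimes1]\quad(a\in A_0),\qquad v_g=[v_n(g)\otimes\rho_n(g)].$$
Then $\pi$ is isometric and extends to a unital \*-homomorphism on $A$, and $(\pi,v)$ is a covariant representation. Let $B$ be the separable C\*-algebra it generates.

Fell absorption followed by Proposition A gives a \*-homomorphism $\Phi:A\rtimes_\lambda\Gamma\to Q(d_nN_n)$. On finite sums with coefficients in $A_0$,
$$\Phi\Big(\sum_g a_gu_g\Big)=\Big[\sum_g\varphi_n(a_g)v_n(g)\otimes\rho_n(g)\otimes U_n(g)\Big].$$
Compress the middle tensor factor to the basis vector of the coset $\Lambda_n$. For large $n$ only the term $g=e$ survives, and its norm tends to $\|a_e\|$. By density,
$$\|E(x)\|\le\|\Phi(x)\|\qquad(x\in A\rtimes_\lambda\Gamma).$$
If $\Phi(x)=0$, then $E(x^*x)=0$, so $x=0$. Thus $\Phi$ is an embedding. ∎

## 3. Proof of Proposition A

Every countable free group embeds in $\mathbb F_2$, and an inclusion of groups induces an inclusion of reduced C\*-algebras. So we may assume $\Gamma=\mathbb F_2$.

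Let $\mathcal F$ be the full Fock space. It has an orthonormal basis $(e_w)$ indexed by the finite words in the letters $1,2$, and we write $e_v\otimes e_w=e_{vw}$. Put
$$\ell_ie_w=e_{iw},\qquad s_i=\ell_i+\ell_i^*.$$
For a pair $x=(x_1,x_2)$ and a word $w=i_1\cdots i_k$, write $x_w=x_{i_1}\cdots x_{i_k}$, with $x_\emptyset=1$. All sums $\sum_w$ below are finite. Let $V$ be the unilateral shift on $\ell^2=\ell^2(\{0,1,\dots\})$.

### 3.1. Two standard facts about Fock space

The first is due to Voiculescu (see [VDN]). The second is an application of the Wold decomposition for isometries with orthogonal ranges [Po]. We include both proofs.

**Lemma 2.** *There is a continuous $f:\mathbb R\to\mathbb T$ such that $g_i\mapsto f(s_i)$ is unitarily equivalent to the regular representation of $\mathbb F_2$.*

*Proof.* The unitary $\ell^2\to L^2(0,\pi)$ given by $\delta_m\mapsto\sqrt{2/\pi}\,\sin((m+1)\theta)$ turns $V+V^*$ into multiplication by $2\cos\theta$. So $\delta_0$ is cyclic for $V+V^*$, and its spectral measure $\mu$ is the semicircle law on $[-2,2]$.

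Put $f(t)=\exp\big(2\pi\mathrm i\,\mu((-\infty,t])\big)$. The distribution function identifies $([-2,2],\mu)$ with the Lebesgue unit interval, so $(f^k)_{k\in\mathbb Z}$ is an orthonormal basis of $L^2(\mu)$.

If $w$ does not begin with $i$, the closed span of $e_w,e_{iw},e_{iiw},\dots$ reduces $s_i$, which acts there as $V+V^*$. It follows that the vectors
$$\zeta_{i,k}=f(s_i)^ke_\emptyset\qquad(k\ne0)$$
form an orthonormal basis of the closed span of $e_i,e_{ii},\dots$. It also follows that $f(s_i)^ke_w=\zeta_{i,k}\otimes e_w$ for such $w$. For a reduced word $g_{i_1}^{k_1}\cdots g_{i_m}^{k_m}$, induction gives
$$f(s_{i_1})^{k_1}\cdots f(s_{i_m})^{k_m}e_\emptyset=\zeta_{i_1,k_1}\otimes\cdots\otimes\zeta_{i_m,k_m}.$$
Every word in $1,2$ splits uniquely into maximal runs of one letter. Hence these vectors, including $e_\emptyset$, form an orthonormal basis of $\mathcal F$ indexed by $\mathbb F_2$. The group acts on this basis by left translation. ∎

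**Lemma 3.** *Let $B\subset D$ be a unital inclusion of C\*-algebras. Suppose $T_1,T_2\in D$ commute with $B$ and satisfy $T_i^*T_j=\delta_{ij}1$. Then, for $b_w\in B$,*
$$\Big\|\sum_w b_w(T+T^*)_w\Big\|\le\Big\|\sum_w b_w\otimes s_w\Big\|.$$

*Proof.* Represent $D$ faithfully and unitally on $\mathcal H$. On $\mathcal L=\mathcal H\otimes\ell^2$, the operators $R_i=T_i\otimes V$ are isometries with orthogonal ranges. Put $\mathcal K=\ker R_1^*\cap\ker R_2^*$. Iterating $\mathcal L=\mathcal K\oplus R_1\mathcal L\oplus R_2\mathcal L$ gives
$$\mathcal L=\bigoplus_{|w|<k}R_w\mathcal K\ \oplus\bigoplus_{|w|=k}R_w\mathcal L.$$
The last sum lies in $\mathcal H\otimes V^k\ell^2$, and these spaces decrease to $0$. So $\xi\otimes e_w\mapsto R_w\xi$ identifies $\mathcal K\otimes\mathcal F$ with $\mathcal L$, and $1\otimes\ell_i$ with $R_i$.

The algebra $B\otimes1$ commutes with the $R_i$ and their adjoints. Under this identification it therefore acts through a representation on the factor $\mathcal K$. Consequently
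$$\Big\|\sum_w(b_w\otimes1)(R+R^*)_w\Big\|\le\Big\|\sum_wb_w\otimes s_w\Big\|.$$
The unit vectors $\eta_k=k^{-1/2}(\delta_1+\dots+\delta_k)$ satisfy $V\eta_k-\eta_k\to0$ and $V^*\eta_k-\eta_k\to0$. Apply the operator on the left to $\xi\otimes\eta_k$, for $\xi\in\mathcal H$, and let $k\to\infty$. ∎

### 3.2. The Gaussian estimate

Let $Z_1,Z_2$ be random Hermitian $N\times N$ matrices with joint density proportional to $\exp(-\frac12\operatorname{Tr}(Z_1^2+Z_2^2))$. Put $X_i=Z_i/\sqrt N$.

Let $\mathcal P$ be the space of complex polynomials in the entries $z_{iab}=(Z_i)_{ab}$, with inner product $\langle\phi,\psi\rangle=\mathbb E\,\phi\overline\psi$. The matrices $X_i$ act by multiplication on $\mathbb C^N\otimes\mathcal P$. For an operator $y$ on vector-valued polynomials, let $\|y\|_m$ denote the norm of its restriction to the polynomials of degree at most $m$.

**Lemma 4.** *On $\mathbb C^N\otimes\mathcal P$ we can write $X_i=T_i+T_i^*$, where $T_i$ raises degree by at most one, $T_i^*$ lowers degree, and*
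$$\|T_i^*T_j-\delta_{ij}1\|_m\le m/N\qquad(m\ge0).$$

*Proof.* The $z_{iab}$ form a basis of the complex-valued real-linear functions of $(Z_1,Z_2)$, and $\overline{z_{iab}}=z_{iba}$. Let $\partial_{iab}=\partial/\partial z_{iab}$. Gaussian integration by parts gives $\mathbb E\,\partial_{iab}\phi=\mathbb E\,z_{iba}\phi$. Hence
$$\partial_{iab}^*=z_{iab}-\partial_{iba},\qquad [\partial_{iab},\partial_{jcd}^*]=\delta_{ij}\delta_{ac}\delta_{bd}.$$

On polynomials of degree at most $m$, the operator $\sum\partial_{iab}^*\partial_{iab}$ is self-adjoint. It multiplies a monomial of degree $k$ by $k$, up to terms of lower degree. Its eigenvalues are therefore at most $m$, so
$$\sum_{i,a,b}\|\partial_{iab}\phi\|^2\le m\|\phi\|^2\qquad(\deg\phi\le m).\tag{a}$$

Define $T_i$ by the first formula below. Its adjoint is given by the second:
$$(T_i\xi)_a=\frac1{\sqrt N}\sum_b\partial_{iab}^*\xi_b,\qquad (T_i^*\xi)_a=\frac1{\sqrt N}\sum_b\partial_{iba}\xi_b.$$
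Then $T_i+T_i^*=X_i$, and the statements about degree are clear.

Let $\xi=(\xi_1,\xi_2)$ be a pair of vectors of degree at most $m$. By the commutation relation,
$$\begin{aligned}
\|T_1\xi_1+T_2\xi_2\|^2
&=\frac1N\sum_{a,i,b,j,c}\langle\partial_{iab}^*\xi_{ib},\partial_{jac}^*\xi_{jc}\rangle\\
&=\|\xi\|^2+\frac1N\sum_{a,i,b,j,c}\langle\partial_{jac}\xi_{ib},\partial_{iab}\xi_{jc}\rangle.
\end{aligned}$$
By Cauchy–Schwarz and (a), the last sum has absolute value at most
$$\sum_{a,i,b,j,c}\|\partial_{jac}\xi_{ib}\|^2\le m\|\xi\|^2.$$
The self-adjoint operator matrix $(T_i^*T_j-\delta_{ij}1)_{i,j}$ preserves the space of such pairs $\xi$. It therefore has norm at most $m/N$ there, and so does each of its entries. ∎

### 3.3. Conclusion of the proof

Put $p_n=d_1+\dots+d_n$ and $N_n=p_n^2$. Then $(p_n)$ is strictly increasing, $p_n/N_n\to0$, and $d_nN_n\le p_n^3$. Let $X_{i,n}$, $T_{i,n}$ and $\mathcal P_n$ be the objects of §3.2 for $N=N_n$, on a common probability space.

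**Step 1: the relations become exact in the limit.** Consider sequences $y=(y_n)$, where $y_n$ acts on $\mathbb C^{d_n}\otimes\mathbb C^{N_n}\otimes\mathcal P_n$. Let $\mathcal D$ be the \*-algebra generated by the two sequences $T_i=(1\otimes T_{i,n})$ and the sequences $(b_n\otimes1)$ with $(b_n)\in\prod M_{d_n}$. Define
$$\nu(y)=\sup_{C\in\mathbb N}\ \limsup_n\|y_n\|_{Cp_n}.$$

By Lemma 4, $\|T_{i,n}\|_m^2\le1+m/N_n$. Since $T_{i,n}^*$ lowers degree, also $\|T_{i,n}^*\|_m\le\|T_{i,n}\|_m$. So $\nu$ is finite on the generators and their adjoints.

Each $y\in\mathcal D$ raises degree by at most some $k$ independent of $n$. For $x,y\in\mathcal D$ we thus have
$$\|x_ny_n\|_m\le\|x_n\|_{m+k}\|y_n\|_m,\qquad \|y_n\|_m^2\le\|y_n^*y_n\|_m.$$
Hence $\nu$ is a finite submultiplicative seminorm with $\nu(y)^2\le\nu(y^*y)$. That is, $\nu$ is a C\*-seminorm.

Let $D$ be the associated C\*-algebra. Since $\nu((b_n\otimes1))=\limsup\|b_n\|$, it contains $Q(d_n)$, and hence $B$. In $D$ the elements $T_i$ commute with $B$. They satisfy $T_i^*T_j=\delta_{ij}1$ by Lemma 4, because $Cp_n/N_n\to0$ for each $C$.

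Fix finitely many coefficients $b_w=[b_{w,n}]\in B$. With $X_n=(X_{1,n},X_{2,n})$, put
$$Y_n=\sum_w b_{w,n}\otimes (X_n)_w,\qquad L=\Big\|\sum_wb_w\otimes s_w\Big\|.$$
The random matrices $Y_n$, viewed as multiplication operators, form an element $Y\in\mathcal D$. Lemma 3 gives $\nu(Y)\le L$.

**Step 2: the moment method.** Let $k\ge1$ bound the lengths of the words that occur, and let $t>L$. Since $\nu(Y^*Y)<t^2$, for large $n$ we have
$$\|Y_n^*Y_n\|_{2kp_n}\le t^2.$$
Let $\xi$ run over an orthonormal basis of $\mathbb C^{d_n}\otimes\mathbb C^{N_n}$, viewed as constant polynomials. The vectors $(Y_n^*Y_n)^j\xi$ with $j\le p_n$ have degree at most $2kp_n$. So the operator norm of the random matrix $Y_n$ satisfies
$$\mathbb E\|Y_n\|^{2p_n}\le\mathbb E\operatorname{Tr}\big((Y_n^*Y_n)^{p_n}\big)=\sum_\xi\langle(Y_n^*Y_n)^{p_n}\xi,\xi\rangle\le p_n^3\,t^{2p_n}.$$
For $t'>t$, Markov's inequality gives $\mathbb P(\|Y_n\|>t')\le p_n^3(t/t')^{2p_n}$, which is summable. Apply Borel–Cantelli and let $t$ and $t'$ decrease to $L$ along sequences. We obtain, almost surely,
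$$\limsup_n\Big\|\sum_wb_{w,n}\otimes(X_n)_w\Big\|\le\Big\|\sum_wb_w\otimes s_w\Big\|.\tag{b}$$

**Step 3: choosing an outcome.** Take a countable dense subset of $B$ containing $1$. Fix a representing sequence for each of its elements, using the identity matrices for $1$. Choose an outcome for which (b) holds for all of the countably many sums with coefficients in this set.

Applied to $1\otimes s_i$, inequality (b) shows that the sequences $(X_{i,n})_n$ are bounded. By continuity, (b) then holds for all coefficients in $B$. So there is a unital \*-homomorphism
$$\Psi:B\otimes C^*(1,s_1,s_2)\to Q(d_nN_n),\qquad \Psi([b_n]\otimes s_w)=[b_n\otimes(X_n)_w].$$

Let $f$ be as in Lemma 2, and define representations of $\mathbb F_2$ by $U_n(g_i)=f(X_{i,n})$. Functional calculus gives $\Psi(1\otimes f(s_i))=[1\otimes U_n(g_i)]$. By Lemma 2,
$$B\otimes C^*(f(s_1),f(s_2))\cong B\otimes C^*_\lambda(\mathbb F_2),$$
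with $f(s_i)$ corresponding to $\lambda_{g_i}$. The restriction of $\Psi$ to this subalgebra is the required map. This proves Proposition A, and with it the Theorem. ∎
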